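\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Class}{\mathcal{C}}
\newcommand{\Lev}{\mathcal{S}}
\newcommand{\pa}{p_a^{+}}
\DeclareMathOperator{\Cov}{Cov}

\title{Positively Associated 1-Independent Percolation\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take all positively associated, $1$-independent bond percolations on $\Z^n$ whose edges are open with probability at least $p$. We show that the threshold above which each of them percolates is $(1+o(1))/(2n)$. This determines a constant left open by K\"ohler-Schindler \& Sulser, whose bounds differ by a factor of $2\sqrt2$. It extends Kesten's asymptotics for independent percolation, with his error term, to the whole class. We assume no symmetry of the percolation, and the result carries over to Cartesian powers of infinite regular graphs. The proof combines second moment bounds with a dichotomy: correlations strong enough to merge outgoing geodesics also create many likely non-geodesic paths.
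\end{abstract}

\paragraph{Keywords:} 1-independent percolation, positive association, high dimensions, critical value, percolation kernel, second moment method.

\paragraph{MSC 2020:} 60K35 (primary), 82B43, 60E15.

\tableofcontents

\section{Introduction}

How large must the edge probabilities of a dependent percolation be to force an infinite cluster? Renormalization arguments call for answers that hold for an entire class of models, because they produce percolations whose law is largely unknown \cite{BBW}. Typically these percolations are \emph{$1$-independent}, meaning that vertex-disjoint sets of edges are independent. Often they are also \emph{positively associated}. We study the class with both properties on $\Z^n$ for large $n$.

For independent percolation, Kesten \cite{Kesten} and Gordon \cite{Gordon} showed that the threshold is asymptotic to $1/(2n)$ (see theorem \ref{thm:kesten}). Under $1$-independence alone it does not even tend to zero \cite{BB}.

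K\"ohler-Schindler \& Sulser \cite{KS} introduced the threshold for the positively associated subclass and proved that it has order $1/n$ (see theorem \ref{thm:ks}). On the oriented lattice they found the leading constant, which is $\sqrt2$ times that of independent percolation. On the unoriented lattice they left the constant undetermined.

We determine it in section \ref{sec:mainResults}: to first order, no model in the class is harder to percolate than the independent one. Thus the factor $\sqrt2$ disappears once paths may turn back. Section \ref{sec:decoupling} adapts a decoupling argument from \cite{KS}, and section \ref{sec:proofs} contains the proofs. They use percolation kernels in the sense of Lyons \cite{Lyons}. The main new step is proposition \ref{prop:strong}, which turns the correlations responsible for the oriented loss into a gain.

\section{Setup and previous results}

Graphs are simple and locally finite, and paths are self-avoiding. We write $G\,\square\,G'$ for the Cartesian product and $G^n$ for the $n$-th Cartesian power. Logarithms are natural.

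A \emph{percolation} on $G=(V,E)$ is a probability measure $\Prob$ on configurations $\omega\in\{0,1\}^E$. An edge $e$ is \emph{open} if $\omega_e=1$, and a path is open if all its edges are. A percolation \emph{percolates} if an infinite open cluster exists with positive probability. It is
\begin{itemize}
\item \emph{$1$-independent} if $\omega_F$ and $\omega_{F'}$ are independent whenever no edge of $F$ shares a vertex with an edge of $F'$;
\item \emph{positively associated} if $\Cov(\varphi,\psi)\ge0$ for all increasing functions $\varphi,\psi$ of finitely many edges.
\end{itemize}
Let $\Class_p(G)$ be the class of percolations with both properties in which every edge is open with probability at least $p$. The \emph{critical value} of \cite{KS} is
\begin{equation}
\pa(G):=\inf\{p\in[0,1]:\text{ every }\Prob\in\Class_p(G)\text{ percolates}\}.
\end{equation}

Both properties pass to subgraphs. Both also survive independent deletion of edges, because increasing functions of independent associated families are associated. To bound the probability of an increasing event from below over $\Class_p(G)$, we may therefore assume that every edge is open with probability exactly $p$.

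Independent percolation belongs to the class. Hence its critical value $p_c(G)$ satisfies $p_c(G)\le\pa(G)$.

\begin{Thm}[\cite{Kesten}]\label{thm:kesten}
As $n\to\infty$,
\[
\frac1{2n-1}\le p_c(\Z^n)\le\frac1{2n}\left(1+O\!\left(\frac{(\log\log n)^2}{\log n}\right)\right).
\]
\end{Thm}

Smaller error terms for $p_c$ come from the lace expansion \cite{HS}. If positive association is dropped, then the critical value of the class converges to a limit between $4-2\sqrt3$ \cite{DFH} and $0.5847$ \cite{BJSS}.

Write $\vec\Z^n$ for the oriented lattice, on which $p_c(\vec\Z^n)=(1+o(1))/n$ \cite{CD}. For the associated class the following is known.

\begin{Thm}[{\cite[theorems 1, 3, 4 and corollary 1]{KS}}]\label{thm:ks}
On infinite trees $\pa=p_c$, whereas $\pa(\Z^2)>p_c(\Z^2)$. As $n\to\infty$,
\begin{equation}\label{eq:ks}
\pa(\vec\Z^n)=\frac{\sqrt2+o(1)}{n}
\qquad\text{and}\qquad
\frac{1+o(1)}{2n}\le\pa(\Z^n)\le\frac{\sqrt2+o(1)}{n}\,.
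\end{equation}
\end{Thm}

K\"ohler-Schindler \& Sulser remark that their method should improve the last bound to $(1+o(1))/(\sqrt2\,n)$, which is $\sqrt2$ times the independent value. They leave open whether that would be optimal.

\section{Main results}\label{sec:mainResults}

The lower bound in \eqref{eq:ks} is the correct one.

\begin{Thm}\label{thm:lattice}
As $n\to\infty$,
\begin{equation}
\frac1{2n-1}\le\pa(\Z^n)\le\frac1{2n}\left(1+O\!\left(\frac{(\log\log n)^2}{\log n}\right)\right).
\end{equation}
In particular $\pa(\Z^n)/p_c(\Z^n)\to1$.
\end{Thm}

We deduce this from a statement about general Cartesian powers, which also bounds the percolation probability at every vertex. Put
\[
\varepsilon_n:=2\cdot10^5\,\frac{(\log\log n)^2}{\log n}\,.
\]
We make no attempt to optimize numerical constants.

\begin{Thm}\label{thm:powers}
For each integer $d\ge2$ there is an $n_0$ with the following property. Let $G$ be an infinite connected graph with all degrees at least $d$, let $n\ge n_0$, and let $p\ge(1+\varepsilon_n)/(dn)$. Then for every $\Prob\in\Class_p(G^n)$ and every vertex $o$ of $G^n$,
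\begin{equation}\label{eq:theta}
\Prob(\text{the open cluster of $o$ is infinite})\ge n^{-3}.
\end{equation}
\end{Thm}

If $G$ is $d$-regular, then counting paths gives $p_c(G^n)\ge1/(dn-1)$. Hence, for $n\ge n_0$,
\[
\frac1{dn-1}\le p_c(G^n)\le\pa(G^n)\le\frac{1+\varepsilon_n}{dn}\,.
\]
Theorem \ref{thm:lattice} is the case $G=\Z$.

Here is an informal explanation of why orientation matters. Let $p=c/(dn)$ with $c>1$. By association, the expected number of open geodesics of length $L$ from a vertex is at least about $c^L$. Many of them may share an endpoint, however, because the two routes around a square can tend to open together.

Let $\rho_\ell$ be the average conditional probability that one edge entering a vertex at distance $\ell+1$ from the start is open, given that another such edge is. Merging costs at most a factor of about $\exp(\sum_{\ell<L}\rho_\ell)$. If $\rho_\ell=O(1/\ell)$, then this is polynomial in $L$, and $c^L$ wins.

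Otherwise $\ell\rho_\ell$ is large for some $\ell$. On the unoriented graph we can then step out to distance $\ell+1$ and return along a different edge. There are about $\ell dn$ such moves, each open with probability about $p\rho_\ell$. So these moves multiply at the large rate $c\ell\rho_\ell$. Both cases give a local gain from every starting vertex, and we spend this gain on a few steps in reserved coordinates that lead into unused parts of the graph.

\section{Decoupling of layers}\label{sec:decoupling}

In this section $\Prob$ is a positively associated, $1$-independent percolation on a finite graph.

\subsection{A correlation inequality}

The following inequality is due to K\"ohler-Schindler \& Sulser. We include their short proof.

\begin{Lem}[{\cite[lemma 1]{KS}}]\label{lem:correlation}
Let $F$ be a set of edges, and let $\bar F\supseteq F$ be the set of edges sharing a vertex with an edge of $F$. Let $\varphi$ be an increasing function of $\omega_F$. If the event $B$ is preserved by opening edges of $\bar F$, then $\E[\varphi\mathbf 1_B]\ge\E[\varphi]\,\Prob(B)$.
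\end{Lem}

\begin{proof}
Fix a configuration $s$ outside $\bar F$. Let $D$ be the event that all edges closed in $s$ are closed. Let $U$ be the event that all edges open in $s$ are open and $(\omega_{\bar F},s)\in B$. Then $U$ is increasing, and
\[
B\cap\{\omega=s\text{ outside }\bar F\}=D\cap U.
\]
By $1$-independence $\Cov(\varphi,\mathbf 1_D)=0$. The event $D\setminus U$ is decreasing, so $\Cov(\varphi,\mathbf 1_{D\setminus U})\le0$. Hence $\Cov(\varphi,\mathbf 1_{D\cap U})\ge0$. Sum over $s$.
\end{proof}

\subsection{Layered path systems}

A \emph{layered system} consists of pairwise disjoint vertex sets $V_0,\dots,V_h$, $U_1,\dots,U_h$ and families of paths $\Pi_1,\dots,\Pi_h$. Each path of $\Pi_t$ starts in $V_{t-1}$, ends in $V_t$, and has its interior vertices in $U_t$. A \emph{crossing} is an open concatenation of one path from each of $\Pi_1,\dots,\Pi_h$.

The $t$-th \emph{layer} $E_t$ is the set of edges used by $\Pi_t$. The layers are disjoint. The \emph{decoupled measure} $\Prob^*$ is the product of the marginals of $\Prob$ on $E_1,\dots,E_h$.

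\begin{Lem}\label{lem:decoupling}
In every layered system,
\[
\Prob(\text{there is a crossing})\ge\Prob^*(\text{there is a crossing}).
\]
\end{Lem}

\begin{Rem}
This adapts the reduction to levelwise independent models in \cite{KS} to layers made of paths.
\end{Rem}

\begin{proof}
For $S\subseteq V_{t-1}$ let $\Phi_t(S)$ be the set of endpoints of open paths of $\Pi_t$ that start in $S$. Put $R_0:=V_0$ and $R_t:=\Phi_t(R_{t-1})$. Define
\[
g_h(S):=\mathbf 1_{S\ne\emptyset},\qquad g_{t-1}(S):=\E\,g_t(\Phi_t(S)).
\]
Each $g_t$ is increasing in $S$. The two probabilities in the statement are $\E g_h(R_h)$ and $g_0(V_0)$. It therefore suffices to show that $\E g_t(R_t)\ge\E g_{t-1}(R_{t-1})$.

Fix $S\subseteq V_{t-1}$. The function $g_t(\Phi_t(S))$ is increasing in $\omega$ and depends only on edges with both ends in $S\cup U_t\cup V_t$. The event $\{R_{t-1}=S\}$ depends only on $E_1\cup\dots\cup E_{t-1}$. If an edge of this union touches $S\cup U_t\cup V_t$, then it is used only as the last edge of paths of $\Pi_{t-1}$ ending in $S$. Opening such an edge preserves $\{R_{t-1}=S\}$. Lemma \ref{lem:correlation} gives
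\[
\E\big[g_t(\Phi_t(S))\,\mathbf 1_{R_{t-1}=S}\big]\ge g_{t-1}(S)\,\Prob(R_{t-1}=S).
\]
Sum over $S$.
\end{proof}

\section{Proofs}\label{sec:proofs}

From now on $G$ and $d$ are as in theorem \ref{thm:powers}.

\subsection{Proof outline of theorem \ref{thm:powers}}

Let $H_N$ be the Cartesian product of $G^N$ with the path $0,1,2,3$. We call $G^N\times\{i\}$ its $i$-th \emph{floor}. A \emph{passage from} $x\in G^N$ is a path of the form
\[
(x,0),\ (y_0,1),\ (y_1,1),\ \dots,\ (y_j,1),\ (y_j,2),\ (y_j,3),
\]
where $y_0=x$ and $0\le j\le N$. Define the \emph{passage probability}
\[
\Psi_N(p):=\inf_{\Prob\in\Class_p(H_N)}\ \inf_{x\in G^N}\ \Prob(\text{some passage from $x$ is open}).
\]
The straight passage shows that $\Psi_N(p)\ge p^3$. The local part of the proof, in section \ref{sec:local}, improves this by a large factor.

\begin{Prop}\label{prop:local}
Let $L\ge2$ and $N\ge(44L)^{22L}$ be integers, and let $p=c/(dN)$ with $1\le c\le2$. Then
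\begin{equation}\label{eq:local}
\Psi_N(p)\ge\frac{c^L}{4(eL)^{2000}}\;p^3.
\end{equation}
\end{Prop}

The global part, in section \ref{sec:global}, joins passages along $3m$ further coordinates.

\begin{Prop}\label{prop:global}
There is an absolute constant $m_0$ such that the following holds for $m\ge m_0$. If $\Psi_N(p)\ge(4/m)^3$, then under every $\Prob\in\Class_p(G^{N+3m})$ each vertex lies in an infinite open cluster with probability at least $(3/(4m))^3$.
\end{Prop}

\begin{proof}[Proof of theorem \ref{thm:powers}]
We may take $p=(1+\varepsilon_n)/(dn)$. Set
\[
m:=\left\lceil\frac n{\log n}\right\rceil,\qquad N:=n-3m,\qquad
L:=\left\lfloor\frac{\log n}{30\log\log n}\right\rfloor.
\]
All the following estimates hold once $n$ is large in terms of $d$.

We have $22L\log(44L)=(\frac{22}{30}+o(1))\log n$, so $N\ge(44L)^{22L}$. Since $m/n=o(\varepsilon_n)$, the number $c:=dNp=(1+\varepsilon_n)(1-3m/n)$ lies between $e^{\varepsilon_n/2}$ and $2$. It follows that $c^L\ge(\log n)^{3000}$. Also $eL\le\log n$. Proposition \ref{prop:local} now gives
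\[
\Psi_N(p)\ge\frac{(\log n)^{1000}}{4(dn)^3}\ge\left(\frac4m\right)^3.
\]
Proposition \ref{prop:global} yields \eqref{eq:theta}, because $4m/3\le n$.
\end{proof}

\subsection{General second moment tools}

Write $\Prob(\gamma)$ for the probability that the edge set $\gamma$ is open. For paths with $\Prob(\gamma),\Prob(\gamma')>0$, the \emph{percolation kernel} \cite{Lyons} is
\[
\kappa(\gamma,\gamma'):=\frac{\Prob(\gamma\cup\gamma')}{\Prob(\gamma)\Prob(\gamma')}\,.
\]
We use a weighted form of de Caen's inequality \cite{deCaen}. It holds for any percolation.

\begin{Lem}\label{lem:second}
Let $\Gamma$ be a finite family of paths with $\Prob(\gamma)>0$ and weights $w(\gamma)>0$. Then
\[
\Prob(\text{some }\gamma\in\Gamma\text{ is open})\ge
\sum_{\gamma\in\Gamma}\frac{w(\gamma)}{\sum_{\gamma'\in\Gamma}w(\gamma')\kappa(\gamma,\gamma')}\,.
\]
\end{Lem}

\begin{proof}
Let $X:=\sum_\gamma w(\gamma)\mathbf 1_{\gamma\text{ open}}/\Prob(\gamma)$. By Jensen's inequality,
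\[
\Prob(X>0)=\sum_\gamma w(\gamma)\,\E[1/X\mid\gamma\text{ open}]
\ge\sum_\gamma\frac{w(\gamma)}{\E[X\mid\gamma\text{ open}]}\,.
\]
The denominators equal those in the statement.
\end{proof}

To bound the kernel we discard the parts of one path that touch the other. On trees this device appears in \cite[section 5.3.1]{MT}, and together with association in the proof of \cite[theorem 1]{KS}.

\begin{Lem}\label{lem:kernel}
Let $\Prob$ be positively associated and $1$-independent, with all edge probabilities equal to $p$. Let $\gamma,\gamma'$ be paths of positive probability. Cut $\gamma'$ into subpaths $\pi_1,\dots,\pi_r$, each with at least one edge. If $f$ of them are vertex-disjoint from $\gamma$, then
\[
\kappa(\gamma,\gamma')\prod_{i=1}^r\Prob(\pi_i)\le p^f.
\]
\end{Lem}

\begin{proof}
Let $J$ index these $f$ subpaths and let $F$ be their union. By $1$-independence, $\Prob(\gamma\cup\gamma')\le\Prob(\gamma)\Prob(F)$. By association, $\Prob(\gamma')\ge\Prob(F)\prod_{i\notin J}\Prob(\pi_i)$. So the left side is at most $\prod_{i\in J}\Prob(\pi_i)\le p^f$.
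\end{proof}

\subsection{Lower bound on the passage probability}\label{sec:local}

Fix $p=c/(dN)$ with $1\le c\le2$, a vertex $x\in G^N$, and $\Prob\in\Class_p(H_N)$ with all edge probabilities exactly $p$. Note that $p\le1/N$. Let $\psi$ be the probability that some passage from $x$ is open.

\subsubsection{Exchanges and itineraries}

For each coordinate $i$ choose $d$ neighbours of $x_i$ in $G$. A \emph{direction} is a coordinate $i$, called its \emph{axis}, together with one of these neighbours. There are $dN$ directions.

Let $\Lev_\ell$ be the family of sets of $\ell$ directions with distinct axes. We identify such a set with the vertex of floor $1$ obtained from $(x,1)$ by moving in all of its directions. This identification is injective, and adding or removing one direction traverses an edge.

An \emph{exchange} at level $\ell$, where $1\le\ell<N$, is a pair $S,S'\in\Lev_\ell$ with $S\cup S'\in\Lev_{\ell+1}$. Every $S\in\Lev_\ell$ takes part in $\ell d(N-\ell)$ exchanges. Define
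\begin{equation}\label{eq:rho}
\rho(S,S'):=\frac1p\,\Prob(\text{the path }S,\ S\cup S',\ S'\text{ is open})\in[0,1].
\end{equation}
Let $\rho_\ell$ be the average of $\rho$ over all exchanges at level $\ell$.

We consider integers $1\le\ell\le T$ with
\begin{equation}\label{eq:small}
T\ge2\qquad\text{and}\qquad(4T)^{2T}\le N.
\end{equation}
Under this condition
\begin{equation}\label{eq:sequences}
\ell!\,|\Lev_\ell|\ge(dN)^\ell(1-T^2/N)\ge\tfrac12(dN)^\ell.
\end{equation}

An \emph{itinerary of type $(\ell,T)$} starts from $S_0=\emptyset$ and inserts directions $a_1,\dots,a_T$ with distinct axes, in $T$ \emph{steps}.
\begin{itemize}
\item For $t\le\ell$, step $t$ is the edge from $S_{t-1}$ to $S_t:=S_{t-1}\cup\{a_t\}$.
\item For $t>\ell$ we also choose $b_t\in S_{t-1}\setminus\{a_{t-1},a_{t-2}\}$. Step $t$ is the two-edge path from $S_{t-1}$ through $S_{t-1}\cup\{a_t\}$ to $S_t:=(S_{t-1}\cup\{a_t\})\setminus\{b_t\}$.
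\end{itemize}
Directions with nonpositive index are ignored. The restriction on $b_t$ ensures that
\begin{equation}\label{eq:persist}
a_t,\ a_{t-1},\ a_{t-2}\in S_t\qquad(1\le t\le T).
\end{equation}

We complete the itinerary with the edge from floor $0$ to $S_0$ and the two edges from $S_T$ up to floor $3$. The vertices that are new in step $t$ contain $a_t$, and no earlier vertex does. So the result is a passage from $x$. It determines the itinerary, and we identify the two. Its \emph{pieces}, numbered $0,\dots,T+2$, are the first edge, the $T$ steps and the last two edges.

For itineraries $\gamma,\gamma'$ of the same type, let $f(\gamma,\gamma')$ be the number of pieces of $\gamma'$ that are vertex-disjoint from $\gamma$.

\begin{Lem}\label{lem:count}
Assume \eqref{eq:small} and fix an itinerary $\gamma$ of type $(\ell,T)$. As $\gamma'$ ranges over the itineraries of that type,
\begin{subequations}
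\begin{align}
\sum_{\gamma':\,f(\gamma,\gamma')\ge1}p^{f(\gamma,\gamma')}&\le1,\label{eq:far}\\
\#\{\gamma':f(\gamma,\gamma')=0\}&\le240^{T+1}.\label{eq:near}
\end{align}
\end{subequations}
\end{Lem}

\begin{proof}
Primed symbols refer to $\gamma'$. Let $J$ be the set of $t$ with $a'_t\notin\{a_1,\dots,a_T\}$, and put $j:=|J|$.

If $t\in J$, then by \eqref{eq:persist} every vertex of the pieces $t+1$ and $t+2$ of $\gamma'$ is displaced in the direction $a'_t$. No vertex of $\gamma$ is, so both pieces avoid $\gamma$. For $j\ge1$ this gives
\[
f(\gamma,\gamma')\ge|(J+1)\cup(J+2)|\ge j+1.
\]
Thus every term in \eqref{eq:far}, including those with $j=0$, has $f\ge j+1$.

Each $a'_t$ is either one of the $T$ directions of $\gamma$ or a new one, and each $b'_t$ has at most $T$ possible values. Hence at most $(T+1)^T\,T^T(dN)^j$ itineraries have a given $j$. The sum in \eqref{eq:far} is therefore at most
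\[
(2T^2)^T\,p\sum_{j=0}^Tc^j\le\frac{2(4T^2)^T}{N}\le1.
\]

For \eqref{eq:near} suppose that $f(\gamma,\gamma')=0$. The last edge of $\gamma'$ meets $\gamma$, so $S'_T=S_T$. Put $v_0:=\emptyset$ and $v_{T+1}:=S_T$. For $1\le s\le T$ choose a vertex $v_s$ of step $s$ of $\gamma'$ that lies on $\gamma$.

The part of $\gamma'$ between $v_s$ and $v_{s+1}$ lies within two consecutive steps. It inserts at most two directions and removes at most two. By the rules for itineraries, these directions are all distinct. So this part is determined by its endpoints and one of at most $4!=24$ orderings. Moreover, each of $v_s,v_{s+1}$ contains at most two directions missing from the other.

Define the \emph{time} of a vertex of $\gamma$ on floor $1$ as the largest $t$ such that the vertex contains $a_t$, with time $0$ for $\emptyset$. At most two vertices have a given time. If two times differ by at least $3$, then by \eqref{eq:persist} the later vertex contains three directions missing from the earlier one. Hence the times of $v_s$ and $v_{s+1}$ differ by at most $2$. Given $v_s$, this leaves at most $10$ choices for $v_{s+1}$. Altogether there are at most $(10\cdot24)^{T+1}$ possibilities for $\gamma'$.
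\end{proof}

\subsubsection{Weak correlations}

When the $\rho_\ell$ are small, geodesics suffice.

\begin{Prop}\label{prop:weak}
If $T=L$ satisfies \eqref{eq:small}, then
\[
\psi\ge\frac14\,c^L\exp\Big(-\sum_{\ell=1}^{L-1}\rho_\ell\Big)\,p^3.
\]
\end{Prop}

\begin{proof}
Let $\Gamma$ be the set of itineraries of type $(L,L)$. All their pieces are single edges. Consider the vertex sets
\[
\{(x,0)\},\ \Lev_0,\ \Lev_1,\ \dots,\ \Lev_L,
\]
followed by the copies of $\Lev_L$ on floors $2$ and $3$. With the pieces as paths they form a layered system, whose crossings are the open members of $\Gamma$. By lemma \ref{lem:decoupling} we may work under $\Prob^*$. There $\Prob^*(\gamma)=p^{L+3}$, and
\begin{equation}\label{eq:product}
\Prob^*(\gamma'\text{ open}\mid\gamma\text{ open})=\prod_{i=0}^{L+2}\Prob(e'_i\text{ open}\mid e_i\text{ open}),
\end{equation}
where $e_i$ and $e'_i$ are the edges of $\gamma$ and $\gamma'$.

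Fix $\gamma$. By $1$-independence, \eqref{eq:product} is at most $p^{f(\gamma,\gamma')}$. By \eqref{eq:far}, its sum over all $\gamma'$ with $f(\gamma,\gamma')\ge1$ is at most $1$.

Now let $f(\gamma,\gamma')=0$. The vertex $S'_t$ lies on $\gamma$ only if it equals $S_t$. Hence $K:=\{t:S'_t\ne S_t\}$ is a subset of $\{1,\dots,L-1\}$ without consecutive elements. For $t\in K$ the set $S'_t$ lies between $S_{t-1}$ and $S_{t+1}$, so it equals
\[
\tilde S_t:=S_{t-1}\cup\{a_{t+1}\}.
\]
Thus $K$ determines $\gamma'$. For $t\in K$, the factor of \eqref{eq:product} with $i=t+1$ is $\rho(S_t,\tilde S_t)$. Bound all other factors by $1$ and put $\sigma(\gamma):=\sum_{t=1}^{L-1}\rho(S_t,\tilde S_t)$. We obtain
\[
\sum_{\gamma'\in\Gamma}\Prob^*(\gamma'\text{ open}\mid\gamma\text{ open})
\le1+\prod_{t=1}^{L-1}\big(1+\rho(S_t,\tilde S_t)\big)\le2e^{\sigma(\gamma)}.
\]
Lemma \ref{lem:second}, applied to $\Prob^*$ with $w(\gamma)=p^{L+3}$, gives
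\[
\psi\ge\tfrac12\,p^{L+3}\sum_{\gamma\in\Gamma}e^{-\sigma(\gamma)}.
\]
If $\gamma$ is uniform in $\Gamma$, then $(S_t,\tilde S_t)$ is a uniform exchange at level $t$. So $\sigma$ has mean $\sum_{\ell<L}\rho_\ell$. Jensen's inequality and the bound $|\Gamma|\ge\frac12(dN)^L$ from \eqref{eq:sequences} finish the proof.
\end{proof}

\subsubsection{Strong correlations}

A single large $\rho_\ell$ lets us gain a constant factor per step while remaining at level $\ell$. Enough such steps repay any loss incurred on the way to that level.

\begin{Prop}\label{prop:strong}
Let $\ell\le T$ and assume \eqref{eq:small}. If $\ell\rho_\ell\ge2000$, then
\[
\psi\ge2^{T-10\ell}\,p^3.
\]
\end{Prop}

\begin{proof}
Give an itinerary $\gamma$ of type $(\ell,T)$ the product of the probabilities of its pieces as its weight:
\[
w(\gamma):=p^{\ell+3}\prod_{t=\ell+1}^Tp\,\rho(S_{t-1},S_t).
\]
Let $\Gamma$ be the set of such itineraries with positive weight. By association $\Prob(\gamma)\ge w(\gamma)>0$ on $\Gamma$. Lemmas \ref{lem:kernel} and \ref{lem:count} show that, for every $\gamma\in\Gamma$,
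\[
\sum_{\gamma'\in\Gamma}w(\gamma')\kappa(\gamma,\gamma')\le1+240^{T+1}\le241\cdot240^T.
\]
By lemma \ref{lem:second},
\begin{equation}\label{eq:ratio}
\psi\ge\frac{\sum_{\gamma\in\Gamma}w(\gamma)}{241\cdot240^T}\,.
\end{equation}

To bound the numerator we use the standard extraction of a subgraph of large minimum degree. The exchanges form a regular graph on $\Lev_\ell$ of degree $\Delta:=\ell d(N-\ell)$. With the edge weights $\rho$, its total weight is $\rho_\ell\Delta|\Lev_\ell|/2$.

As long as some vertex has weighted degree below $\rho_\ell\Delta/4$ in the remaining graph, delete it. This removes at most half of the total weight. Let $\mathcal K$ be the set of surviving vertices. Since $\rho\le1$, the weight inside $\mathcal K$ is at most $\Delta|\mathcal K|/2$. Therefore
\begin{equation}\label{eq:core}
|\mathcal K|\ge\frac{\rho_\ell}2\,|\Lev_\ell|\ge\frac{1000}{\ell}\,|\Lev_\ell|.
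\end{equation}
Every vertex of $\mathcal K$ has weighted degree at least $500\,d(N-\ell)$ inside $\mathcal K$.

We count only itineraries with $S_\ell,\dots,S_T\in\mathcal K$. By \eqref{eq:sequences} and \eqref{eq:core}, their first $\ell$ steps can be chosen in at least $(500/\ell)(dN)^\ell$ ways.

Suppose that $t>\ell$ and $S_{t-1}\in\mathcal K$. Two kinds of exchanges are forbidden in step $t$. Those that remove $a_{t-1}$ or $a_{t-2}$ number at most $2d(N-\ell)$. Those that insert a direction on a previously used axis number at most $\ell dT$. So the permitted exchanges into $\mathcal K$ have total $\rho$-weight at least
\[
498\,d(N-T)-dT^2\ge480\,dN,
\]
where we used \eqref{eq:small}. As $dNp\ge1$, it follows that
\[
\sum_{\gamma\in\Gamma}w(\gamma)\ge\frac{500}\ell\,(dNp)^\ell\,(480\,dNp)^{T-\ell}\,p^3
\ge\frac{500}\ell\,480^{T-\ell}\,p^3.
\]
With \eqref{eq:ratio} this gives $\psi\ge2^Tp^3/(\ell\,480^\ell)$. Finally $\ell\,480^\ell\le2^{10\ell}$.
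\end{proof}

\begin{proof}[Proof of proposition \ref{prop:local}]
Both $T=L$ and $T=11L$ satisfy \eqref{eq:small}. If $\ell\rho_\ell\ge2000$ for some $\ell<L$, then proposition \ref{prop:strong} with $T=11L$ gives $\psi\ge2^Lp^3\ge c^Lp^3$. Otherwise
\[
\sum_{\ell<L}\rho_\ell\le2000(1+\log L),
\]
and proposition \ref{prop:weak} bounds $\psi$ from below by the right side of \eqref{eq:local}. Both bounds are uniform in $\Prob$ and $x$.
\end{proof}

\subsection{From passages to percolation}\label{sec:global}

We average over oriented random walks, as in the second moment argument for oriented percolation in \cite{CD}. We need the following version of the intersection estimate used there.

\begin{Lem}\label{lem:walks}
Let $\xi,\xi'$ be independent walks on $\N_0^m$ from $0$, each of whose steps increases a uniformly chosen coordinate by $1$. Let
\[
I:=\{t\ge1:\ \xi_{t-1}=\xi'_{t-1}\text{ or }\xi_t=\xi'_t\}.
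\]
For all large $m$ we have $\E\big[(m/4)^{|I|}\big]\le4m/3$.
\end{Lem}

\begin{proof}
The numbers $u_t:=\max_z\Prob(\xi_t=z)$ are nonincreasing, and $\Prob(\xi_t=\xi'_t)\le u_t$. For $t\le m$ we have $u_t=t!/m^t$, so
\[
\sum_{t=2}^mu_t\le\frac2{m^2}+m\cdot\frac6{m^3}=\frac8{m^2}\,.
\]
By Stirling's bounds,
\[
u_{jm}=\frac{(jm)!}{(j!)^m\,m^{jm}}\le e\sqrt{jm}\,(2\pi j)^{-m/2}.
\]
Hence $\sum_{t>m}u_t\le m\sum_{j\ge1}u_{jm}\le m^{-2}$ for large $m$. The first positive meeting time $\tau$ therefore satisfies
\[
\Prob(\tau=1)=\frac1m,\qquad\Prob(2\le\tau<\infty)\le\frac9{m^2}\,.
\]
In particular the walks meet finitely often almost surely.

Split time at the meetings. A gap of length $1$ contributes one element to $I$, a longer finite gap contributes two, and the final infinite gap contributes one. By the Markov property,
\[
\E\big[(m/4)^{|I|}\big]\le\frac m4\sum_{j\ge0}\Big(\frac14+\frac9{16}\Big)^j=\frac{4m}3\,.\qedhere
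\]
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:global}]
Take $m\ge4$ large enough for lemma \ref{lem:walks}, and fix a vertex $o$. Every vertex of $G$ starts an infinite path. Choosing one in each of the last $3m$ coordinates, we find a subgraph
\[
G^N\,\square\,\N_0^m\,\square\,\N_0^m\,\square\,\N_0^m
\]
of $G^{N+3m}$ in which $o=(x_0,0,0,0)$. We call the three copies of $\N_0^m$ \emph{blocks}. The \emph{height} in a block is the sum of its coordinates.

A \emph{segment at time $t$} is a path $\beta=(z_0,z_1,z_2,z_3)$ in $(\N_0^m)^3$ of the following form. The point $z_0$ has height $t-1$ in each block, and $z_i$ arises from $z_{i-1}$ by increasing one coordinate of block $i$ by $1$. The graph $G^N\,\square\,\beta$ is a copy of $H_N$. Let $A(x,\beta)$ be the event that some passage from $x$ in this copy is open. By hypothesis,
\begin{equation}\label{eq:A}
\Prob(A(x,\beta))\ge(4/m)^3.
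\end{equation}

Fix $h\ge1$. For $0\le t\le h$ let $V_t$ be the finite set of vertices $(x,z)$ such that $x$ is within distance $tN$ of $x_0$ and $z$ has height $t$ in each block. Let $\Pi_t$ be the set of passages over segments at time $t$ that start in $V_{t-1}$. They end in $V_t$, and their interior vertices have total height $3t-2$ or $3t-1$. So we have a layered system. Let $\Prob^*$ be its decoupled measure.

A \emph{route} $\xi=(\xi^1,\xi^2,\xi^3)$ consists of one oriented walk of length $h$ from $0$ in each block. Taking the steps of the three walks in turn gives segments $\beta_1,\dots,\beta_h$. We follow the route by defining $x_1,x_2,\dots$ recursively. If $A(x_{t-1},\beta_t)$ occurs, take the first open passage witnessing it, in some fixed order, and let $x_t$ be the $G^N$-coordinate of its endpoint. If it fails, stop. Put
\[
W(\xi):=\prod_{t=1}^h\frac{\mathbf 1_{A(x_{t-1},\beta_t)}}{q(x_{t-1},\beta_t)},
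\qquad\text{where }q(x,\beta):=\Prob(A(x,\beta)),
\]
with $W(\xi):=0$ if we stop.

The position $x_{t-1}$ is determined by the first $t-1$ layers. Under $\Prob^*$ these are independent of layer $t$, which retains its original law. Conditioning on the layers one at a time gives $\E^*W(\xi)=1$.

Now take two routes $\xi,\xi'$. Condition on the first $t-1$ layers, and suppose that neither route has stopped. Consider the conditional mean of the product of their $t$-th factors.
\begin{itemize}
\item If $\beta_t$ and $\beta'_t$ are vertex-disjoint, then so are the two copies of $H_N$. By $1$-independence the conditional mean is $1$.
\item Otherwise it is at most $(m/4)^3$, by \eqref{eq:A}.
\end{itemize}
In the second case, comparing heights shows that $z_i=z'_i$ for some $i$. Block $k$ of $z_i$ is $\xi^k_t$ if $k\le i$, and $\xi^k_{t-1}$ if $k>i$. Hence $t$ belongs to all three sets $I_1,I_2,I_3$, where $I_k$ is the set of lemma \ref{lem:walks} for the two walks in block $k$, restricted to times up to $h$. We conclude that
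\[
\E^*[W(\xi)W(\xi')]\le\prod_{k=1}^3(m/4)^{|I_k|}.
\]

Let $X$ be the average of $W(\xi)$ over all routes. Then $\E^*X=1$. The three walks of a uniform route are independent, so lemma \ref{lem:walks} gives $\E^*X^2\le(4m/3)^3$. If $X>0$, then there is a crossing. By lemma \ref{lem:decoupling} and the Cauchy--Schwarz inequality,
\[
\Prob(\text{there is a crossing})\ge\Prob^*(X>0)\ge\left(\frac3{4m}\right)^3.
\]
A crossing is an open path from $o$ with at least $3h$ edges. Let $h\to\infty$.
\end{proof}

\subsection{Comments on domination and on longer ranges}

Theorem \ref{thm:lattice} cannot be obtained by showing that each model in the class stochastically dominates a supercritical independent percolation. To see this, let each even vertex of $\Z^n$ independently open all its edges with probability $p$, and close them all otherwise. This percolation lies in $\Class_p(\Z^n)$. If it dominates independent percolation with parameter $r$, then $1-p\le(1-r)^{2n}$. For $p$ of order $1/n$ this forces $r=O(n^{-2})$, far below $p_c(\Z^n)$.

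In the same example the origin is isolated with probability $1-p$. Hence the right side of \eqref{eq:theta} must tend to zero with $n$, although we do not claim that the exponent $3$ is optimal.

Finally, lemma \ref{lem:decoupling} relies on vertex-disjoint edge sets being independent. Our proof therefore does not decide whether the constant $1/2$ persists for positively associated percolations with a larger fixed range of dependence.

\end{document}
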